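\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The probe transmission phase determines the local Bogoliubov dispersion relation of a lossy nonlinear waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the inverse problem posed by pump-and-probe phase spectroscopy of a fluid of light in a Kerr waveguide with two-photon absorption and an arbitrary, unknown distribution of one-photon losses. The transmission phase of the probe, known on any interval of detunings, is shown to determine the Kerr and absorption profiles, and hence the Bogoliubov dispersion relation at every point inside the waveguide. No adiabatic or weak-nonlinearity approximation is made. The reason is that the decay of the pump confines the complex zeros of the idler amplitude to a half-plane. For a sufficiently wide scan covering both signs of the linear phase mismatch, a phase error $\varepsilon$ gives a root-mean-square profile error of order $\varepsilon^{1/4}$ at most, and this exponent is optimal. We also give an exact single-frequency read-out of the effective dispersion relation, which corrects the adiabatic speed of sound.
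\end{abstract}

\section{Introduction}
\label{Sec:Introduction}

The elementary excitations of a weakly interacting Bose fluid obey the Bogoliubov dispersion relation, whose sonic part underlies superfluidity \cite{Pitaevskii2016}. The same law governs weak modulations of a laser beam in a Kerr medium, with the propagation distance in the role of time. Its measurement has become a basic test in the physics of fluids of light \cite{Vocke2015,Fontaine2018,Glorieux2025}. In a propagating geometry, two difficulties come together: absorption makes the density of the fluid change along the way, and the beam can only be observed at the exit.

Larr\'e, Biasi, Ramiro-Manzano, Pavesi, and Carusotto \cite{Larre2017} proposed to measure the dispersion relation in a channel waveguide through the phase acquired by a weak probe that accompanies a strong pump. They computed an effective dispersion relation for the lossy waveguide, adiabatically and numerically, and argued that it should in principle follow from the phase. They illustrated this for a lossless waveguide and, within the adiabatic approximation, for uniform one-photon losses. The interference between Bogoliubov modes that enters their formula was later observed in a hot vapor, with absorption modeled numerically \cite{Fontaine2020}. It has been pointed out that the extraction is circular, since the formula to be inverted already assumes the dispersion relation that is sought \cite{FontaineThesis}, and Bragg-like spectroscopy has been developed as an alternative \cite{Piekarski2021}. Exact solutions of the linearized equations are known for particular loss laws \cite{Karlsson1995,Tsoy2001}. They concern the direct problem, in which the density profile is given.

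There is a good reason to doubt that the inverse problem has a unique solution. The linearized equations form a Dirac, or Zakharov-Shabat, system, and the probe measures only its transmission coefficient. The potential is fixed by the reflection coefficient, whose complex zeros the transmission locates only up to complex conjugation. Korotyaev and Mokeev \cite{Korotyaev2020} described the resulting families of indistinguishable potentials. The same ambiguity arises for fiber gratings, where it is removed by adding a reference structure \cite{Rosenthal2006}; see also Reference~\cite{Klibanov1992} for the related phaseless problem.

In this article, we show that the losses themselves remove the ambiguity. P\'olya's continuous version of the Enestr\"om-Kakeya theorem \cite{Polya1918} states that the Fourier transform of a positive monotone function on an interval has all its zeros in a closed half-plane. We prove a nonlinear counterpart, to our knowledge new, for the Bogoliubov-de Gennes equations at any nonlinear phase shift and with two-photon absorption. It follows that the phase determines the \textit{local} dispersion relation all along the waveguide, and not only the effective one considered in Reference~\cite{Larre2017}. We also find the optimal stability exponent of this reconstruction.

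The article runs as follows. Section~\ref{Sec:Model} sets up the model. Section~\ref{Sec:Effective} deals with the effective dispersion relation. The main results are obtained in Section~\ref{Sec:Local}, with the help of the estimates of Appendices~\ref{App:Profile} and~\ref{App:Stability}. Section~\ref{Sec:Experiment} explains which measurements they call for, and Section~\ref{Sec:Conclusion} concludes.

\section{Model}
\label{Sec:Model}

In this section, we recall the wave equation (Section~\ref{SubSec:GP}), introduce the transfer matrix of the fluctuations (Section~\ref{SubSec:Transfer}), and derive two of its exact properties (Section~\ref{SubSec:Symmetries}).

\subsection{Dissipative Gross-Pitaevskii equation}
\label{SubSec:GP}

In the retarded frame, the field envelope in a waveguide of length $L$ obeys \cite{Larre2017}
\begin{equation}
\label{Eq:GP}
i\,\frac{\partial A}{\partial z}=\frac{\beta_2}{2}\,\frac{\partial^2A}{\partial t^2}-\gamma\,|A|^2A-\frac{i}{2}\,\big[\alpha_0(z)+\alpha_2\,|A|^2\big]\,A .
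\end{equation}
The dispersion parameter $\beta_2\neq0$ and the Kerr coefficient $\gamma$ may have either sign, and $\alpha_2\geqslant0$ describes two-photon absorption. Unlike in Reference~\cite{Larre2017}, the one-photon-loss coefficient $\alpha_0(z)\geqslant0$ is an arbitrary function. A monochromatic pump $A_0=\sqrt{\rho_0}\,e^{i\theta_0}$ satisfies $\rho_0'=-(\alpha_0+\alpha_2\rho_0)\rho_0$ and $\theta_0'=\gamma\rho_0$. It acts on the fluctuations through the complex profile
\begin{equation}
\label{Eq:Profile}
c(z)=h(z)+i\,g(z)=\Big(\frac{\alpha_2}{2}+i\gamma\Big)\rho_0(z)=e^{i\chi}\,s(z),
\end{equation}
where $\chi\in[-\pi/2,\pi/2]$ is constant. We call a profile of this form \textit{admissible} if $s$ is bounded, nonnegative, nonincreasing, and not zero almost everywhere. Jumps are allowed and represent localized, nonreflecting losses. We write $S$ for an upper bound of $s$, and
\begin{equation}
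H=\int_0^Ldz\,h(z),\qquad\Theta=\int_0^Ldz\,g(z),\qquad E=\frac{\beta_2}{2}\,\omega^2 .
\end{equation}
Here $\omega$ is the pump-probe detuning, so that $E$ measures the linear phase mismatch. The local Bogoliubov dispersion relation is \cite{Larre2017}
\begin{equation}
\label{Eq:LocalDispersion}
k(\omega,z)=i\Big[\frac{\alpha_0(z)}{2}+2h(z)\Big]\pm\sqrt{E\,[E+2g(z)]-h^2(z)} .
\end{equation}
Since $\alpha_0=-s'/s-2h$, it is known as soon as $c$ is.

\subsection{Transfer matrix}
\label{SubSec:Transfer}

We insert $A=A_0\,[1+\eta\,e^{-\int_0^zh}\,(u\,e^{-i\omega t}+v^*e^{i\omega t})]$ into Equation~\eqref{Eq:GP}. To first order in the real number $\eta$,
\begin{equation}
\label{Eq:BdG}
\frac{d}{dz}\begin{bmatrix}u\\v\end{bmatrix}=\mathcal A\begin{bmatrix}u\\v\end{bmatrix},\qquad
\mathcal A=\begin{bmatrix}i(E+g)&-c^*\\-c&-i(E+g)\end{bmatrix}=iE\sigma_3+s(z)\,\mathcal J,
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$ and the matrix $\mathcal J$ depends only on $\chi$. Injecting the probe alone means $u(0)=1$ and $v(0)=0$. We set $U(E)=u(L)$ and $V(E)=v(L)$.

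It is useful to let $E$ be complex, with $\mu=-\Im E$. Equation~\eqref{Eq:BdG} gives
\begin{equation}
\label{Eq:Flux}
(|u|^2-|v|^2)'=2\mu\,(|u|^2+|v|^2),\qquad(|u|^2+|v|^2)'\leqslant2\,(|\mu|+s)\,(|u|^2+|v|^2).
\end{equation}
Thus $U$ and $V$ are entire functions bounded by $e^{(|\mu|+S)L}$, and $|v|<|u|$ throughout the closed lower half-plane $\mu\geqslant0$. For real $E$, the transfer matrix of the waveguide is
\begin{equation}
\label{Eq:Transfer}
\mathcal M=\begin{bmatrix}U&V^*\\V&U^*\end{bmatrix},\qquad|U|^2-|V|^2=1 .
\end{equation}
The observable is $\phi(E)=\arg U(E)$, the phase of the probe relative to the pump, denoted $\phi_L-\Delta\theta$ in Reference~\cite{Larre2017}. Since $U$ has no real zero, $\phi$ can be chosen real analytic on $\mathbb R$. We fix it by $|\phi(0)|<\pi/2$, which Equation~\eqref{Eq:ZeroFrequency} below permits.

\subsection{Goldstone mode and mirror symmetry}
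\label{SubSec:Symmetries}

At $E=0$, the matrices $\mathcal A(z)$ commute and $\mathcal J^2=\cos^2\chi$. Therefore
\begin{equation}
\label{Eq:ZeroFrequency}
U(0)=\cosh H+i\,\Theta\,\frac{\sinh H}{H},\qquad V(0)=-(H+i\Theta)\,\frac{\sinh H}{H},
\end{equation}
with $\sinh H/H=1$ if $H=0$. In particular, $|V(0)|\geqslant\int_0^Ls>0$. As $H\geqslant0$, we have
\begin{equation}
\label{Eq:Goldstone}
V(0)=-\sqrt{[\Re U(0)]^2-1}-i\,\Im U(0).
\end{equation}
This link between idler and signal reflects the Goldstone mode $u=-v$, a global rotation of the phase of the pump.

Next, $\mathcal A=\mathcal D\mathcal A^{T}\mathcal D^{-1}$ with the constant matrix $\mathcal D=\mathrm{diag}(1,e^{2i\chi})$. Transposition reverses the order of a product. The mirror waveguide, of profile $c(L-z)$, therefore has the transfer matrix $\mathcal D\mathcal M^T\mathcal D^{-1}$. Its signal amplitude is again $U$, and its idler amplitude is
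\begin{equation}
\label{Eq:Mirror}
W(E)=e^{2i\chi}\,[V(E^*)]^*,\qquad W(0)=V(0).
\end{equation}
We define $R=W/U$. For real $E$,
\begin{equation}
\label{Eq:Ratio}
|R|^2=1-\frac{1}{|U|^2}=\frac{I_{\mathrm i}}{I_{\mathrm s}},
\end{equation}
where $I_{\mathrm s}$ and $I_{\mathrm i}$ are the signal and idler powers leaving the original waveguide.

\section{Effective Bogoliubov dispersion relation}
\label{Sec:Effective}

In this section, we express the effective dispersion relation through quantities measured at one detuning (Section~\ref{SubSec:Readout}) and compute its sonic limit (Section~\ref{SubSec:Sound}). The monotonicity of $s$ is not needed here.

\subsection{Single-frequency read-out}
\label{SubSec:Readout}

Reference~\cite{Larre2017} defines $k_{\mathrm{eff}}$ by writing the eigenvalues of the propagator of the fluctuations as $e^{ik_{\mathrm{eff}}L}$. Up to a fixed change of basis, that propagator is $[\rho_0(L)/\rho_0(0)]^{1/2}e^{-H}\mathcal M$. The eigenvalues of $\mathcal M$ are $e^{\pm iKL}$ with $\cos KL=\Re U$, as for one cell of a periodic potential \cite{Sprung1993}. Denoting the average over $[0,L]$ by $\langle\cdot\rangle$, we obtain
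\begin{equation}
\label{Eq:Readout}
k_{\mathrm{eff}}=i\Big(\frac{\langle\alpha_0\rangle}{2}+\alpha_2\langle\rho_0\rangle\Big)\pm K,\qquad
\cos KL=\frac{\cos\phi}{\sqrt{1-I_{\mathrm i}/I_{\mathrm s}}} .
\end{equation}
The right-hand side of the second formula contains no parameter of the medium, so that the extraction of $K$ is not circular.

We choose the determination for which $L\Re K$ lies in the same interval $[m\pi,(m+1)\pi]$ as $\phi$. It is continuous in $E$ and in the profile, and it reduces to $EL$ for $c=0$. Then
\begin{equation}
\label{Eq:Ladder}
L\Re K=\phi\quad\text{whenever }\phi\in\frac{\pi}{2}\,\mathbb Z,\qquad
|\phi-L\Re K|\leqslant\arcsin\sqrt{I_{\mathrm i}/I_{\mathrm s}}\quad\text{always}.
\end{equation}
Indeed, by symmetry we may take $0\leqslant\phi\leqslant\pi/2$, where $L\Re K=\arccos[\min(1,|U|\cos\phi)]$. At fixed $|U|$, this expression vanishes up to $\phi=\arccos(1/|U|)=\arcsin|R|$. It then grows with slope at least one and reaches $\pi/2$ at $\phi=\pi/2$. Both statements follow.

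\subsection{Speed of sound}
\label{SubSec:Sound}

Let $\alpha_2=0$ and $\beta_2\gamma>0$. The density fluctuation $n=u+v$ obeys $n''+E(E+2g)\,n=0$. One iteration of this equation gives $\tfrac12\operatorname{tr}\mathcal M=1-EL\Theta+O(E^2)$. Hence $K\simeq|\omega|/v_{\mathrm{s}}$ in absolute value at small $\omega$, and Equation~\eqref{Eq:ZeroFrequency} gives
\begin{equation}
\label{Eq:Sound}
\frac{1}{v_{\mathrm s}^2}=\beta_2\gamma\,\langle\rho_0\rangle=\frac{\beta_2}{L}\,\tan\phi(0)
\end{equation}
for any loss distribution. The adiabatic value of $1/v_{\mathrm s}$ in Reference~\cite{Larre2017} is $\langle\sqrt{\beta_2\gamma\rho_0}\rangle$. By the Cauchy-Schwarz inequality, it is too small unless $\rho_0$ is constant. For uniform losses, the exact value exceeds it by the factor $[(\alpha_0L/4)\coth(\alpha_0L/4)]^{1/2}$, which grows without bound with $\alpha_0L$. Similarly, the adiabatic value of $\tan\phi(0)$ carries a factor $\cosh^{-2}(\alpha_0L/4)$ that is absent from Equation~\eqref{Eq:Sound}.

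\section{Local Bogoliubov dispersion relation}
\label{Sec:Local}

In this section, we recover the whole profile from the phase alone. We first locate the zeros of the idler amplitude (Section~\ref{SubSec:Zeros}), then carry out the inversion (Section~\ref{SubSec:Inversion}), and finally consider data of finite accuracy (Section~\ref{SubSec:Accuracy}).

\subsection{Zeros of the idler amplitude}
\label{SubSec:Zeros}

We work in the mirror waveguide, with coordinate $x=L-z$, so that $s$ is nondecreasing in $x$. For $\mu\geqslant0$, its ratio $r=v/u$ satisfies $|r|<1$ and
\begin{equation}
\label{Eq:Riccati}
r'=-c-2i(E+g)\,r+c^*r^2,\qquad r(0)=0,\qquad r(L)=R .
\end{equation}
The variable $y=-2iE\,r/(1+r)$ obeys
\begin{equation}
\label{Eq:y}
y'=2iE\,(c-y)+y\,(2h-y),\qquad y(0)=0 .
\end{equation}
We claim that $y$ never leaves the disk of center $c$ whose boundary passes through the origin. To see this, define
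\begin{equation}
F=|c|^2-|y-c|^2=2\Re(c^*y)-|y|^2,
\end{equation}
and suppose first that $s$ is smooth and positive. Since $\chi$ is constant,
\[
F'=\frac{s'}{s}\,(F+|y|^2)+2\Re[(c-y)^*y'] .
\]
The identity $y^2=2y\Re y-|y|^2$ gives $\Re[(c-y)^*y\,(2h-y)]=(h-\Re y)\,F$. Therefore
\begin{equation}
\label{Eq:Key}
F'=\Big[2\,(h-\Re y)+\frac{s'}{s}\Big]F+4\mu\,|c-y|^2+\frac{s'}{s}\,|y|^2 .
\end{equation}
The last two terms are nonnegative and $F(0)=0$, so that $F\geqslant0$ for all $x$. This implies
\begin{equation}
\label{Eq:Disk}
\Re(e^{-i\chi}y)\geqslant0,\qquad|y|\leqslant2S,\qquad|r|=\frac{|y|\,|1+r|}{2|E|}\leqslant\frac{2S}{|E|} .
\end{equation}
Any admissible profile is an $L^1$ limit of smooth positive monotone ones, and the solution of Equation~\eqref{Eq:BdG} depends continuously on the profile in $L^1$. The inequalities~\eqref{Eq:Disk} therefore hold in general.

The function $Y(E)=e^{-i\chi}y(L)$ is analytic for $\mu>0$ and has a nonnegative real part. It vanishes at $E=0$, but not identically, because $R(0)\neq0$. By the open mapping theorem, $\Re Y>0$ for $\mu>0$. Now
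\begin{equation}
\label{Eq:Factorization}
-e^{-i\chi}R=\frac{Y\,(1+R)}{2iE},
\end{equation}
and each of $Y$, $1+R$, and $iE$ has a positive real part. We conclude that \textit{for every admissible profile, $R$ has no zero in the open lower half-plane, and $\ln R$ has a bounded imaginary part there.} Equivalently, all the zeros of $V$ satisfy $\Im E\leqslant0$. To first order in $c$, one has $R=-\int_0^Ldz\,c(z)\,e^{-2iEz}$, and P\'olya's theorem is recovered.

\subsection{Inversion of the transmission phase}
\label{SubSec:Inversion}

Suppose that $\beta_2$ is known, and that $\phi$ is known modulo $\pi$ on an interval of detunings. The profile is obtained in five steps.

\begin{enumerate}
\item The data fix $\phi$ on the whole real $E$ axis. Indeed, if $\phi_1$ and $\phi_2$ both fit them, the analytic function $\sin(\phi_1-\phi_2)$ vanishes identically. The difference is a constant multiple of $\pi$, which is zero because $|\phi_j(0)|<\pi/2$.

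\item Integrating $u'/u$ along the mirror waveguide gives
\begin{equation}
\label{Eq:LogU}
\ln U=iEL+i\Theta-\int_0^Ldx\,c^*r\qquad(\mu\geqslant0).
\end{equation}
On the real axis, the imaginary part of this logarithm is $\phi$, because $\Re u>0$ for all $x$ at $E=0$. By Equation~\eqref{Eq:Disk}, the integral is bounded by $\min(SL,2S^2L/|E|)$. Thus $\phi=EL+\Theta+O(1/|E|)$, which fixes $L$ and $\Theta$. The integral also belongs to the Hardy space $H^2$ of the lower half-plane, whence the Kramers-Kronig relation
\begin{equation}
\label{Eq:KK1}
\ln|U(E)|=\frac1\pi\,\mathrm P\!\int_{-\infty}^{\infty}dE'\,\frac{\phi(E')-E'L-\Theta}{E-E'} .
\end{equation}
At this point $U$ is known, and so is $K$.

\item Equation~\eqref{Eq:Ratio} gives $|R|$ on the real axis, and Equation~\eqref{Eq:Goldstone} gives the complex number $R(0)=V(0)/U(0)\neq0$.

\item An analytic function on a disk with bounded imaginary part belongs to $H^2$. It is therefore the Schwarz integral of its boundary real part, up to an imaginary constant \cite{Garnett2007}. By Section~\ref{SubSec:Zeros}, this applies to $\ln R$ after a conformal map. Fixing the constant at $E=0$, we find
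\begin{equation}
\label{Eq:KK2}
\ln R(E)=i\arg R(0)+\frac{iE}{\pi}\,\mathrm P\!\int_{-\infty}^{\infty}dE'\,\frac{\ln|R(E')|}{E'\,(E'-E)}\qquad(\mu>0).
\end{equation}

\item The function $R$ determines $c$: we show in Appendix~\ref{App:Profile} that two admissible profiles on $[0,L]$ satisfy
\begin{equation}
\label{Eq:Lipschitz}
\|c_1-c_2\|_{L^2(0,L)}\leqslant C\,\|R_1-R_2\|_{L^2(\mathbb R)} .
\end{equation}
To compute $c$, set $R(z,E)=r(L-z)$. Equations~\eqref{Eq:Riccati} and~\eqref{Eq:Disk} give
\begin{equation}
\label{Eq:Stripping}
c(z^+)=-\lim_{\mu\to\infty}2\mu\,R(z,-i\mu),\qquad\frac{\partial R}{\partial z}=c+2i(E+g)\,R-c^*R^2,
\end{equation}
starting from $R(0,E)=R(E)$. This is the usual layer-stripping scheme \cite{Sylvester1996,Rosenthal2003} for the Zakharov-Shabat potential $c(z)\,e^{-2i\int_0^zg}$.
\end{enumerate}

This proves our main result. \textit{If two waveguides with the same $\beta_2$ and with admissible profiles have the same transmission phase on an interval of detunings, then they have the same length and, almost everywhere, the same $\gamma\rho_0(z)$ and $\alpha_2\rho_0(z)$. Their local dispersion relations~\eqref{Eq:LocalDispersion} thus coincide at every frequency.}

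A sequence of detunings with a finite accumulation point can replace the interval in the first step. The monotonicity assumption, on the other hand, cannot simply be dropped, since a profile and its mirror image always produce the same phase.

\subsection{Data of finite accuracy}
\label{SubSec:Accuracy}

We now take $L$ as known and use it as the unit of length. We consider the class of admissible profiles such that
\begin{equation}
\label{Eq:Class}
s\leqslant S,\qquad\int_0^1dz\,s\geqslant S_0>0,\qquad s(z)\,e^{\alpha z}\ \text{is nonincreasing},
\end{equation}
for some fixed $\alpha>0$. The last condition holds whenever $\alpha_0(z)\geqslant\alpha$. The angle $\chi$ remains unknown. Let $c_1$ and $c_2$ be two profiles of this class. The following statements are proved in Appendix~\ref{App:Stability}, with constants that depend only on $S$, $S_0$, and $\alpha$ unless otherwise indicated.

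\textit{If $|\phi_1-\phi_2|\leqslant\varepsilon$ for $|E|\leqslant B$, with $B\geqslant1$, then}
\begin{equation}
\label{Eq:Stability}
\|c_1-c_2\|_{L^2(0,1)}\leqslant C\,\big(B^{-1/2}+\varepsilon\,B^{3/2}\big).
\end{equation}
In particular, if $\varepsilon\leqslant1$ and the scan reaches $B=\varepsilon^{-1/2}$, then
\begin{equation}
\label{Eq:Holder}
\|c_1-c_2\|_{L^2(0,1)}\leqslant C\,\varepsilon^{1/4}.
\end{equation}
Any profile of the class that fits the data to within the noise is thus close to the true one. \textit{The exponent $1/4$ cannot be increased, even if the phase is known for all real $E$.} The obstacle is the fine structure of a localized loss.

A scan at fixed $\beta_2$ explores only one sign of $E$. In that case we obtain a weaker bound. \textit{If $|\phi_1-\phi_2|\leqslant\varepsilon$ on a fixed bounded interval $I$ and $\varepsilon$ is small, then}
\begin{equation}
\label{Eq:Logarithmic}
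\|c_1-c_2\|_{L^2(0,1)}\leqslant C_I\,\bigg[\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\bigg]^{1/2}.
\end{equation}
These bounds concern $\gamma\rho_0$ and $\alpha_2\rho_0$. They do not apply to $\alpha_0(z)$, which involves a derivative of the profile.

\section{Proposed experiment}
\label{Sec:Experiment}

The Mach-Zehnder arrangement of Reference~\cite{Larre2017} provides $\phi$. If the idler power is recorded as well, Equation~\eqref{Eq:Readout} yields $K$ one detuning at a time. Frequency-independent coupling losses cancel in the ratio $I_{\mathrm i}/I_{\mathrm s}$. Without any power measurement, Equation~\eqref{Eq:Ladder} still gives an exact point of $\Re K$ each time $\phi$ crosses a multiple of $\pi/2$.

The estimate~\eqref{Eq:Stability} requires both signs of $E$ with the same pump profile. There are several ways to achieve this. With the parameters tabulated in Reference~\cite{Larre2017}, the TE and TM modes have opposite signs of $\beta_2$ and, at equal input power, the same $c(z)$; in a real device, this equality would have to be checked. Alternatively, complex conjugation of Equation~\eqref{Eq:BdG} gives $\phi(-E;c)=-\phi(E;c^*)$, so that reversing the sign of $\gamma$ is equivalent to reversing that of $E$. Finally, for a wide pump in a bulk medium with propagation constant $\beta_0$, Equation~\eqref{Eq:BdG} holds with $E=\beta_2\omega^2/2-k_\perp^2/(2\beta_0)$. When $\beta_2>0$, detuning and tilting the probe cover both signs in a single sample.

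According to Equation~\eqref{Eq:LogU}, the shape of the profile enters $\phi$ at second order in $\int_0^Ls$. The reconstruction therefore calls for nonlinear phase shifts of order one. These are much larger than in the $100$~mW examples of Reference~\cite{Larre2017}, and they lie outside the range of a first-order treatment of the idler.

If $\chi$ and $L$ are known, the interferometer can in principle be dispensed with. The ratio $I_{\mathrm i}/I_{\mathrm s}$ is analytic in $E$, so that its values on an interval fix $|R|$ on the real axis. Equation~\eqref{Eq:ZeroFrequency} shows that $|V(0)|$ increases strictly with $\int_0^Ls$, which fixes $R(0)$. The last two steps of Section~\ref{SubSec:Inversion} then apply unchanged.

\section{Conclusion}
\label{Sec:Conclusion}

We have shown that the transmission phase of a weak probe determines the Bogoliubov dispersion relation at every point of a lossy Kerr waveguide. Three properties make this possible. Causality gives the probe gain from its phase. The decay of the pump gives the idler phase from the idler power, up to a constant. The Goldstone mode fixes that constant. For two-sided scans, the reconstruction is H\"older stable with the optimal exponent $1/4$.

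The results are analytical and have not been tested numerically or experimentally. They rely on the linearization in the probe amplitude, on a local and instantaneous nonlinearity, and on a uniform ratio $\alpha_2/\gamma$. We have not optimized the constants, which may be large at strong nonlinearity. Whether a wide one-sided scan also gives H\"older stability remains open.

\appendix
\numberwithin{equation}{section}

\section{From the idler-to-signal ratio to the profile}
\label{App:Profile}

In this appendix, we prove Equation~\eqref{Eq:Lipschitz}, with $L=1$. Let $\Delta=c_1-c_2$. Subtracting the two Riccati equations~\eqref{Eq:Riccati} gives a linear equation for $r_1-r_2$, whose solution at the exit is
\begin{equation}
R_1-R_2=-\int_0^1dz\,e^{-2iEz-2i\int_0^zg_1}\,e^{X(z)}\,\big[\Delta+2i\,r_2\Im\Delta-\Delta^*r_2^2\big],
\end{equation}
where $X(z)=\int_0^zc_1^*(r_1+r_2)$ and the $r_j$ are evaluated at $x=1-z$. Since $|r_j|\leqslant\min(1,2S/|E|)$ for $\mu\geqslant0$, it follows that
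\begin{equation}
R_1-R_2=-\int_0^1dz\,\Delta(z)\,e^{-2i\int_0^zg_1}\,e^{-2iEz}+\mathcal E,\qquad|\mathcal E|\leqslant\frac{C_0}{|E|}\,N_\mu,
\end{equation}
where $N_\mu=\|e^{-2\mu z}\Delta\|_{L^2(0,1)}$ and $C_0$ depends only on $S$.

On the line $\Im E=-\mu$, the first term has $L^2$ norm $\sqrt\pi\,N_\mu$ by Plancherel's theorem. The norm of $\mathcal E$ is at most $C_0\sqrt{\pi/\mu}\,N_\mu$. For $\mu=4C_0^2$, the norm of $R_1-R_2$ on this line is therefore at least $\sqrt\pi\,N_\mu/2$. As $R_1-R_2$ belongs to $H^2$, this norm does not exceed its norm on the real axis. The inequality $\|\Delta\|_{L^2}\leqslant e^{2\mu}N_\mu$ completes the proof.

\section{Stability of the inversion}
\label{App:Stability}

In this appendix, we prove the statements of Section~\ref{SubSec:Accuracy}. We set $L=1$, and $C$ denotes positive constants that depend only on the class~\eqref{Eq:Class}. On the real axis, $1\leqslant|U|\leqslant e^S$. By Bernstein's inequality for functions of exponential type \cite{Boas1954}, the derivatives of $U$, $W$, and $R$ are bounded there by $C$.

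\subsection{Lower bound on the idler amplitude}

We first show that, for real $E$,
\begin{equation}
\label{Eq:TwoSided}
\frac{1}{C\,(1+|E|)}\leqslant|R(E)|\leqslant\frac{C}{1+|E|} .
\end{equation}
The upper bound follows from Equation~\eqref{Eq:Disk}. For the lower bound, by approximation we may take $s$ smooth and positive, with $s'/s\geqslant\alpha$ in the mirror waveguide.

Since $F\geqslant0$, we have $|h-\Re y|\leqslant|c-y|\leqslant S$. Equation~\eqref{Eq:Key} gives $F'\geqslant-2SF+\alpha|y|^2$, and so
\[
2S\,|y(1)|\geqslant F(1)\geqslant\alpha\,e^{-2S}\int_0^1dx\,|y|^2 .
\]
Moreover, $|r|^2=1-|u|^{-2}\leqslant1-e^{-2S}$, so that $|y|$ and $|E|\,|r|$ are comparable up to constants. Hence $|R|\geqslant|E|\,(\int_0^1|r|)^2/C$. On the other hand, integrating Equation~\eqref{Eq:Riccati} gives
\[
S_0\leqslant|R|+(2|E|+3S)\int_0^1dx\,|r| .
\]
Whether or not $|R|\geqslant S_0/2$, we obtain $|R|\geqslant|E|/[C(1+|E|)^2]$. Near $E=0$, we use instead $|R(0)|\geqslant S_0e^{-S}$ and the bound on $dR/dE$. This proves Equation~\eqref{Eq:TwoSided}.

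\subsection{Two-sided scan}

Let $\tau=B^{-1/2}+\varepsilon B^{3/2}$. We may assume $\tau\leqslant1$, since Equation~\eqref{Eq:Stability} is trivial otherwise. We follow the steps of Section~\ref{SubSec:Inversion}.

\paragraph{Modulus of $U$.}
By Equation~\eqref{Eq:LogU}, $D=\ln U_1-\ln U_2$ is bounded and analytic in the lower half-plane. We have $|\Im D|\leqslant\varepsilon$ on $[-B,B]$. Equations~\eqref{Eq:Ratio} and~\eqref{Eq:TwoSided} give $|\Re D|\leqslant C/E^2$ on the rest of the real axis.

Set $G=D/\sqrt{B^2-E^2}$, with the root positive on $(-B,B)$. This function belongs to $H^p$ for $1<p<2$, so that $\Re G$ is the Hilbert transform of $\Im G$ \cite{Garnett2007}. The root is imaginary for real $|E|>B$, and hence
\[
|\Im G|\leqslant\frac{\varepsilon}{\sqrt{B^2-E^2}}\quad(|E|<B),\qquad|\Im G|\leqslant\frac{C}{E^2\sqrt{E^2-B^2}}\quad(|E|>B).
\]
We estimate $\Re G$ on $J=[-B/2,B/2]$. The part of $\Im G$ supported in $[-3B/4,3B/4]$ contributes at most $C\varepsilon B^{-1/2}$ to its $L^2$ norm, because the Hilbert transform is an isometry. The remaining part lies at distance at least $B/4$ from $J$ and has $L^1$ norm at most $C(\varepsilon+B^{-2})$. It contributes at most $C(\varepsilon+B^{-2})/B$ pointwise. Multiplying by the root, and including $\Im D$, we get
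\begin{equation}
\label{Eq:DEstimate}
\|D\|_{L^2(J)}\leqslant C\,B^{1/2}\,(\varepsilon+B^{-2})=C\,\tau/B .
\end{equation}

\paragraph{Modulus and phase of $R$.}
Equation~\eqref{Eq:Ratio} gives $\big||R_1|^2-|R_2|^2\big|\leqslant2|\Re D|$. Together with Equation~\eqref{Eq:TwoSided}, this yields
\[
\big|\ln|R_1/R_2|\big|\leqslant C\min\big[1,(1+E^2)\,|\Re D|\big].
\]
Using the second bound on $J$ and the first one elsewhere,
\begin{equation}
\int_{-\infty}^{\infty}\frac{dE}{1+E^2}\,\ln^2|R_1/R_2|\leqslant C\,B^2\,\|D\|_{L^2(J)}^2+\frac CB\leqslant C\tau^2 .
\end{equation}
The measure $dE/(1+E^2)$ is proportional to arc length after the lower half-plane is mapped onto a disk. There, $\ln R_1-\ln R_2$ belongs to $H^2$ by Section~\ref{SubSec:Zeros}. Its imaginary part minus its mean value $\sigma$ thus has an $L^2$ norm no larger than that of its real part. Since
\[
|R_1-e^{i\sigma}R_2|\leqslant\max_j|R_j|\,\big|\ln R_1-\ln R_2-i\sigma\big|,
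\]
the upper bound in Equation~\eqref{Eq:TwoSided} gives
\begin{equation}
\label{Eq:REstimate}
\|R_1-e^{i\sigma}R_2\|_{L^2(\mathbb R)}\leqslant C\tau .
\end{equation}

\paragraph{The constant phase.}
We write
\[
W_1-e^{i\sigma}W_2=U_1\,(R_1-e^{i\sigma}R_2)+e^{i\sigma}R_2\,(U_1-U_2)
\]
and use $|U_1-U_2|\leqslant C|D|$ on $J$, and $|R_2|\leqslant C/|E|$ outside $J$. The left-hand side then has $L^2$ norm at most $C\tau$. It is entire and of exponential type at most one. By the Paley-Wiener theorem \cite{Boas1954} and the Cauchy-Schwarz inequality,
\[
|W_1(0)-e^{i\sigma}W_2(0)|\leqslant C\tau .
\]
Next, $1/B\leqslant\tau^2$, so that Equation~\eqref{Eq:DEstimate} bounds the $L^2$ norm of $U_1-U_2$ on $[-1/2,1/2]$ by $C\tau^3$. A bounded function $f$ with bounded derivative on this interval satisfies $|f(0)|^3\leqslant C\|f\|_{L^2}^2$. Thus $|U_1(0)-U_2(0)|\leqslant C\tau^2$, and Equation~\eqref{Eq:Goldstone} gives $|W_1(0)-W_2(0)|\leqslant C\tau$.

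As $|W_2(0)|\geqslant S_0$, we conclude that $|e^{i\sigma}-1|\leqslant C\tau$. Equation~\eqref{Eq:REstimate} therefore holds with $\sigma=0$, and Equation~\eqref{Eq:Lipschitz} yields Equation~\eqref{Eq:Stability}.

\subsection{Optimality of the exponent}

Fix $\chi$ and $a>0$. Let $s_1=2a\,e^{-\alpha z}$ for $z<1/2$ and $s_1=a\,e^{-\alpha z}$ for $z>1/2$, and consider any class~\eqref{Eq:Class} containing this profile. For $0<d<1/4$, let $s_2=s_1$ for $|z-1/2|>d$, and $s_2=b\,e^{-\alpha z}$ otherwise, where $b\in(a,2a)$ is chosen so that $\int_0^1(s_2-s_1)=0$. Physically, one localized loss has been split into two. All the profiles $s_\lambda=s_1+\lambda(s_2-s_1)$ with $0\leqslant\lambda\leqslant1$ belong to the class, and $\|c_1-c_2\|_{L^2}\geqslant d^{1/2}/C$.

For the profile $s_\lambda$ and real $E$, let $(p,q)$ be the first row of the transfer matrix from $z$ to $1$. Then
\begin{equation}
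\frac{\partial U}{\partial\lambda}=\int_0^1dz\,(s_2-s_1)\,T(z),\qquad T=\begin{bmatrix}p&q\end{bmatrix}\mathcal J\begin{bmatrix}u\\v\end{bmatrix},\qquad
T'=iE\begin{bmatrix}p&q\end{bmatrix}[\mathcal J,\sigma_3]\begin{bmatrix}u\\v\end{bmatrix}.
\end{equation}
The commutator is off-diagonal, so that $|T'|\leqslant2|E|\,(|p||v|+|q||u|)$. The numbers $|v|$ and $|q|$ are the moduli of the idler amplitudes of the portions $[0,z]$ and $[z,1]$, both of which have monotone profiles. By Equation~\eqref{Eq:Disk}, they are at most $C/|E|$. Hence $|T'|\leqslant C$ uniformly in $E$.

Because $s_2-s_1$ has zero mean and a support of length $2d$, we obtain $|\partial U/\partial\lambda|\leqslant Cd^2$. As $|U|\geqslant1$, it follows that $|\phi_1-\phi_2|\leqslant Cd^2$ on the whole real axis. Letting $d\to0$ excludes any exponent larger than $1/4$ in Equation~\eqref{Eq:Holder}.

\subsection{Scan over a fixed interval}

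The function $Q=|U_1||U_2|\sin(\phi_1-\phi_2)=\Im(U_1U_2^*)$ is bounded by $e^{2S}$ on the real axis and extends to an entire function of exponential type at most two. Bernstein's inequality gives $|Q^{(N)}|\leqslant2^Ne^{2S}$. We interpolate $Q$ at $N$ equally spaced points spanning $I$, where $|Q|\leqslant C\varepsilon$. If $I\subset[-B,B]$, Lagrange's formula with remainder gives
\begin{equation}
|Q(E)|\leqslant C\varepsilon\,\bigg(\frac{4eB}{|I|}\bigg)^{N-1}+C\,\frac{(4B)^N}{N!}\qquad(|E|\leqslant B).
\end{equation}
Choose $N=\lceil8eB\rceil$ and $B=b_0\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, with $b_0$ a small constant. For small $\varepsilon$, the right-hand side is at most $C(\varepsilon^{1/2}+2^{-N})\leqslant CB^{-2}$. Since $\phi_1-\phi_2$ is continuous and is small on $I$, it is bounded by $CB^{-2}$ on $[-B,B]$. Equation~\eqref{Eq:Stability} then gives $\|c_1-c_2\|_{L^2}\leqslant CB^{-1/2}$, which is Equation~\eqref{Eq:Logarithmic}.

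\end{document}
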